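\documentclass[11pt]{article}
\title{Sharp asymptotics for the number of particles\\ in spatial coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\La}{\Lambda}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\maketitle

\begin{abstract}
In a spatial $\La$-coalescent, particles perform random walks on a graph and
merge when they share a vertex. We start $n$ particles at a vertex $o$ and count
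those left at a fixed time. For Kingman's coalescent on any graph of bounded
degree, this number is almost surely of the order of the volume of the ball of
radius $\log^* n$. On $\Z^d$, its ratio to $(\log^* n)^d$ converges to a constant,
which we identify. The same holds for Beta-coalescents with parameter
$\alpha\in(1,2)$ and radius $\log\log n/|\log(2-\alpha)|$. These results sharpen
theorems of Angel, Berestycki and Limic. For every $\La$ that comes down from
infinity, with no regularity assumption, we prove a law of large numbers and
confirm the formula for the radius that they predicted. Finally, for any $\La$
without an atom at $1$, any graph and any finite initial configuration, the order
of the number of particles is given by a deterministic reaction-diffusion equation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

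The $\La$-coalescents of Pitman \cite{pit} and Sagitov \cite{sag} describe the
ancestral lineages of a sample from a well-mixed population. Limic and Sturm
\cite{LS} introduced a version for populations divided into colonies. The
colonies are the vertices of a graph $G=(V,E)$. Lineages, which we call particles,
perform independent simple random walks with jump rate $\rho>0$, and the
particles at each vertex merge as in a $\La$-coalescent. Unless stated otherwise,
$G$ is infinite and connected, with degrees at most $\Delta$. We take $\La$ to be a
probability measure on $[0,1]$, which only fixes the unit of time.

Start with $n$ particles at a vertex $o$, and let $N^n(t)$ be the number of
particles at time $t$. Angel, Berestycki and Limic \cite{ABL} discovered that
$N^n(t)\to\infty$ as $n\to\infty$, even when the number of particles at each
vertex stays tight. Their main result \cite[Theorem~1.1]{ABL} concerns Kingman's
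coalescent. It states that for each $\eps>0$, with probability tending to one,
\begin{equation}\label{old}
 c\Vol B(o,(1-\eps)\log^* n)\le N^n(t)\le C\Vol B(o,(1+\eps)\log^* n).
\end{equation}
Here $\log^* n$ is the number of logarithms needed to bring $n$ down to $1$ or
below. For the Beta$(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$, they obtain
similar bounds with radii $c\log\log n$ and $C\log\log n$
\cite[Theorem~1.3]{ABL}. They remark that the radii in \eqref{old} can be brought
somewhat closer, and that the two bounds can be made to match under further
assumptions on the growth of $G$. We know of no later improvement. On a regular
tree these results leave the order of $N^n(t)$ undetermined, and on $\Z^d$ they
do not give a limit.

Our first theorem settles both questions. Let $X_v(t)$ be the number of
particles at $v$ at time $t$. When $G=\Z^d$, put
\begin{equation}\label{theta}
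 \theta(t)=\sup_\xi \E_\xi X_o(t),
\end{equation}
where the supremum is over finite initial configurations $\xi$. By monotonicity,
this is the density at time $t$ of the system started with infinitely many
particles at every site. Almost sure statements refer to the usual coupling, in
which the system with $n$ particles is the restriction of the one with $n+1$.

\begin{thm}\label{T:main}
Let $m_n=\log^* n$ for Kingman's coalescent, and let
$m_n=\log\log n/|\log(2-\alpha)|$ for the Beta$(2-\alpha,\alpha)$-coalescent with
$1<\alpha<2$. Fix $t>0$. There are $c,C>0$, depending only on $t,\rho,\Delta$ and
$\alpha$, such that almost surely, for all large $n$,
\[
 c\Vol B(o,m_n)\le N^n(t)\le C\Vol B(o,m_n).
\]
If $G=\Z^d$ with $d\ge1$, then $0<\theta(t)<\infty$ and
\[
 \frac{N^n(t)}{m_n^d}\xrightarrow[n\to\infty]{}\frac{2^d}{d!}\,\theta(t)
 \qquad\text{almost surely and in }L^2.
\]
\end{thm}

\begin{rem*}
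On a regular tree of degree at least $3$, the ratio $N^n(t)/\Vol B(o,\log^* n)$
has no limit. Indeed, the numerator changes by at most $1$ from $n$ to $n+1$,
while the denominator at least doubles for infinitely many $n$.
\end{rem*}

Theorem~\ref{T:main} is a special case of a result for general $\La$. Define
\[
 \psi(q)=\int_{[0,1]}(e^{-qx}-1+qx)\,x^{-2}\La(dx).
\]
By results of Schweinsberg \cite{sch} and Bertoin and Le Gall \cite{BLG}, a
$\La$-coalescent with $\La(\{1\})=0$ comes down from infinity if and only if
\begin{equation}\label{cdi}
 \int_1^\infty\frac{dq}{\psi(q)}<\infty .
\end{equation}
Writing $f^{\circ k}$ for the $k$th iterate of $f$, let
\begin{equation}\label{fdef}
 f(q)=\int_0^q\frac{\rho\,dr}{\rho+\psi(r)/r},\qquad
 f^*(n)=\min\{k\ge0: f^{\circ k}(n)\le1\}.
\end{equation}
A heuristic argument in \cite[Section~1.2]{ABL}, with an asymptotically
equivalent choice of $f$, predicts that the particles fill a ball of radius
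asymptotic to $f^*(n)$. We show that this is correct whenever \eqref{cdi} holds.
Let $N^n_A(t)$ denote the number of particles in a set $A\subset V$.

\begin{thm}\label{T:cdi}
Assume \eqref{cdi} and fix $t>0$.
\begin{enumerate}
\item[(i)] There is a sequence $r_n=o(f^*(n))$, depending only on
$\La,\rho,\Delta$, and there are $c,C>0$, depending also on $t$, such that for
large $n$
\[
 c\Vol B(o,f^*(n)-r_n)\le \E N^n(t)\le C\Vol B(o,f^*(n)+r_n).
\]
One can take $r_n=0$ if there are $c_0>0$ and $\eta\in(0,1)$ such that
\begin{equation}\label{scaling}
 \psi(\ell q)\ge c_0\,\ell^{1+\eta}\psi(q)\qquad\text{for all }\ell,q\ge1 .
\end{equation}
\item[(ii)] $N^n(t)/\E N^n(t)\to1$ in $L^2$. The convergence is also almost sure if
\begin{equation}\label{logcond}
 \int_1^\infty\frac{\log q}{\psi(q)}\,dq<\infty .
\end{equation}
\item[(iii)] If $G=\Z^d$, then $0<\theta(t)<\infty$ and, with $m=f^*(n)$,
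\[
 \sup_{A\subset\Z^d}\big\|N^n_A(t)-\theta(t)\Vol\big(A\cap B(o,m)\big)\big\|_{L^2}=o(m^d).
\]
In particular, $N^n(t)/f^*(n)^d\to 2^d\theta(t)/d!$ in $L^2$.
\end{enumerate}
\end{thm}

We do not know whether \eqref{logcond} is needed for almost sure convergence. The
correction $r_n$, on the other hand, cannot be removed in general, even if $f^*$ is
replaced by another function. The radius may depend on the graph at second order.

\begin{prop}\label{P:example}
The measure $\La(dx)=\log(1/x)\,dx$ satisfies \eqref{cdi}, and for this measure
$f^*(n)\sim\log n/(2\log\log n)$. For any $t>0$, there is no sequence $(m_n)$ such
that $\E N^n(t)\asymp\Vol B(o,m_n)$ on both the $3$-regular tree and the
$256$-regular tree.
\end{prop}

There is nevertheless a deterministic quantity that always gives the order of the
number of particles. Let $p$ be the transition kernel of simple random walk, and
let $U$ be the solution in $\ell^1(V)$ of
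\begin{equation}\label{ode}
 U_v'=\rho\sum_w U_w\,p(w,v)-\rho U_v-\psi(U_v),\qquad U(0)=\xi .
\end{equation}
The next theorem, on which the others rest, requires neither \eqref{cdi} nor a
bound on the degrees.

\begin{thm}\label{T:general}
Let $\La$ be any probability measure on $[0,1]$, let $G$ be any connected, locally
finite graph, and start from any finite configuration $\xi\neq0$.
\begin{enumerate}
\item[(i)] For all $v\in V$ and $t\ge0$,
\begin{equation}\label{mean}
 e^{-2t}\,U_v(t)\le \E_\xi X_v(t)\le e^{t/2}\,U_v(t).
\end{equation}
\item[(ii)] Suppose that $\La(\{1\})=0$. For all $t,\delta>0$ there is
$C=C(\La,t,\delta)$ such that the total number of particles $N(t)$ satisfies
\[
 \P_\xi\Big(C^{-1}\sum_v U_v(t)\le N(t)\le C\sum_v U_v(t)\Big)\ge1-\delta .
\]
\end{enumerate}
\end{thm}

As an example in which \eqref{cdi} fails, we treat the Bolthausen--Sznitman
coalescent.

\begin{cor}\label{C:BS}
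Let $\La$ be Lebesgue measure, and let $G$ have bounded degree. For each $t>0$ we
have $\E N^n(t)\asymp n^{e^{-t}}$, and the sequence $N^n(t)/n^{e^{-t}}$ is tight
in $(0,\infty)$.
\end{cor}

Approximation by a differential equation is a familiar idea in this subject.
J.~Berestycki, N.~Berestycki and Limic \cite{BBL} showed that the equation
$u'=-\psi(u)$ gives the speed at which a non-spatial $\La$-coalescent comes down
from infinity. Johnston, Kyprianou and Rogers \cite{JKR} conjectured an analogue
for finitely many types. Barnes, Mytnik and Sun \cite{BMS} used duality to compare
slowly coalescing Brownian motions with a semilinear heat equation. The
asymptotics in those papers are for $t\to0$. Here $t$ is fixed, and we need a
comparison that holds uniformly over vertices and initial conditions.

\subsection{Heuristics and proof ideas}

The picture behind \eqref{fdef} comes from \cite{ABL}. If a vertex holds a large
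number $q$ of particles, its population roughly follows $z'=-\psi(z)-\rho z$, so
about $\rho\int_0^\infty z=f(q)$ particles emigrate. Each neighbour then repeats
the process, and the supply runs out after about $f^*(n)$ rounds. The proofs in
\cite{ABL} follow this cascade in the random system, and stop when a union bound
over the vertices is no longer available. We pass to \eqref{ode} first, and then
follow a deterministic cascade to its end.

The upper bound in \eqref{mean} is Jensen's inequality for the convex function
$\psi$. For the lower bound we add the particles one at a time, a device used for
another purpose in \cite[Section~5.1]{ABL}. A new particle raises the count
exactly when it avoids all mergers. Among $b$ other particles, it merges at a rate
close to $\psi'(b)$. Since $\psi'$ is \emph{concave}, Jensen's inequality now turns
an upper bound on the mean into a lower bound on the probability of avoiding all
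mergers. Up to a constant, this lower bound is the derivative of the solution with
respect to its initial condition. Summing over the particles recovers the solution
itself.

Adding particles also shows that the expected final count has decreasing
increments as a function of the configuration. This bounds the effect of each
merger. It follows that mergers during $[0,s]$ contribute only $O(s)$ to the
relative variance of $N^n(t)$, however large $n$ is. Under \eqref{cdi}, the
vertices hold few particles after time $s$, and the later fluctuations average out.

In the deterministic cascade, the difficulty is that mass reaches a vertex
gradually. Less of it is then absorbed than if it had arrived at once. We handle
this with a supersolution in which the mass still to arrive is subtracted from a
slowed-down solution of the one-site equation (Lemma~\ref{L:upper}). Only the
monotonicity and concavity of $\psi(q)/q$ are used, so no regularity is required
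of $\La$.

\subsection{Definitions and background on spatial coalescents}

\paragraph{Spatial coalescents.}
We only consider systems with finitely many particles. The state is a partition of
the initial particles into blocks, each of which is a current particle and has a
position in $V$. A block at $v$ jumps to a neighbour $w$ at rate
$\rho\,p(v,w)=\rho/\deg(v)$. When a vertex holds $b$ blocks, each set of $k\ge2$ of
them merges at rate
\[
 \lambda_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\La(dx).
\]
Integrands are extended to $x=0$ by continuity throughout. Kingman's coalescent is
the case $\La=\delta_0$. A configuration is a finitely supported function
$\xi:V\to\{0,1,\dots\}$. The counts $X(t)=(X_v(t))_{v\in V}$ form a Markov chain
with bounded rates. We put $N_A(t)=\sum_{v\in A}X_v(t)$ and $N=N_V$. A superscript
$n$ indicates the initial condition $n\delta_o$.

\paragraph{Consistency.}
The restriction of a spatial coalescent to a subset of the initial particles is
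the spatial coalescent started from that subset \cite{LS}. This reflects the
identity $\lambda_{b,k}=\lambda_{b+1,k}+\lambda_{b+1,k+1}$. It is the only result
on coalescents that our proofs use.

\paragraph{Other notations.}
We write $|v|$ for the graph distance from $o$ to $v$, $B(v,r)$ for the closed ball
in this distance, and $\Vol$ for the number of vertices in a set. The relation
$a_n\asymp b_n$ means that $a_n/b_n$ lies between two positive constants for large
$n$. The values of $c$ and $C$ may differ between formulas.

\paragraph{Organization of the paper.}
Section~\ref{S:prelim} collects estimates on the rates and two comparison lemmas.
Theorem~\ref{T:general} and Corollary~\ref{C:BS} are proved in
Section~\ref{S:general}. Section~\ref{S:front} studies \eqref{ode} and can be read
independently of Section~\ref{S:general}. In Section~\ref{S:finite} we combine the
two to prove Theorems~\ref{T:main} and~\ref{T:cdi} and Proposition~\ref{P:example}.

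\section{Preliminary lemmas}\label{S:prelim}

\subsection{Some estimates on the rates}

The function $\psi'(q)=\int(1-e^{-qx})x^{-1}\La(dx)$ is strictly increasing and
concave, and $0\le\psi'(q)\le q$. In particular $\psi$ is convex. Put
\[
 \Psi(q)=\rho q+\psi(q),\qquad \Phi(q)=\frac{\Psi(q)}q=\rho+\int_0^1\psi'(qs)\,ds .
\]
Then $\Phi$ is positive, strictly increasing and concave, so
\begin{equation}\label{doubling}
 \Psi(q/2)\ge\Psi(q)/4 .
\end{equation}
Since $f'=\rho/\Phi$, the function $f$ is increasing and concave, with $f(q)<q$ for
$q>0$. It is unbounded because $\Phi(q)\le\rho+q/2$. Under \eqref{cdi} we have
$\Phi(q)\to\infty$, and hence $f(q)/q\to0$, as $q\to\infty$.

For integers $b\ge0$ define
\[
 \gamma(b)=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k},\qquad
 \tilde\gamma(b)=\sum_{k=2}^b(k-1)\binom bk\lambda_{b+1,k},\qquad
 \kappa(b)=\sum_{k=1}^b\binom bk\lambda_{b+1,k+1}.
\]
Thus $\gamma(b)$ is the mean rate at which mergers remove particles from a group
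of $b$. If a marked particle is added to the group, it merges at rate $\kappa(b)$,
and mergers that avoid it remove particles at mean rate $\tilde\gamma(b)$. The
comparison of $\gamma$ with $\psi$ below is standard; see \cite{BLG,BBL}.

\begin{lemma}\label{L:rates}
For every integer $b\ge0$,
\[
 \gamma(b)\ge\psi(b)-\tfrac12b,\qquad \tilde\gamma(b)\ge\psi(b)-\tfrac32b,\qquad
 \kappa(b)\le\psi'(b)+\tfrac12,\qquad
 \sum_{k=2}^b(k-1)^2\binom bk\lambda_{b,k}\le b^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $b\ge1$. The binomial theorem gives
\[
 \gamma(b)=\int\frac{bx-1+(1-x)^b}{x^2}\,\La(dx),\qquad
 \kappa(b)=\int\frac{1-(1-x)^b}{x}\,\La(dx).
\]
For $x\in[0,1]$ we have $bxe^{-(b-1)x}\le e^{x-1}\le1$, and so
\[
 0\le e^{-bx}-(1-x)^b\le be^{-(b-1)x}(e^{-x}-1+x)\le\tfrac12\min(bx^2,x).
\]
This proves the first and third bounds. The formula for $\tilde\gamma$ is that for
$\gamma$ with $(1-x)\La(dx)$ in place of $\La(dx)$. Hence
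$\gamma(b)-\tilde\gamma(b)\le b$, which gives the second bound. The last follows from
\[
 \sum_k k(k-1)\binom bk\lambda_{b,k}=b(b-1)\sum_k\binom{b-2}{k-2}\lambda_{b,k}=b(b-1).\qedhere
\]
\end{proof}

\subsection{Coupling and comparison}

Let $(Lu)_v=\rho\sum_wu_w\,p(w,v)-\rho u_v$. For $\nu\ge0$ consider the equation
\begin{equation}\tag{$E_\nu$}
 u'=Lu-\psi(u)+\nu u ,
\end{equation}
so that \eqref{ode} is $(E_0)$. The operator $L$ is bounded on $\ell^1(V)$, and $\psi$
is locally Lipschitz with $\psi(0)=0$. Each configuration $\xi$ therefore gives a
unique non-negative solution in $\ell^1(V)$, whose norm at time $t$ is at most
$e^{\nu t}\|\xi\|_1$. A subsolution is a non-negative function, absolutely
continuous in time at each vertex, that satisfies $(E_\nu)$ almost everywhere with
$\le$ in place of equality. Supersolutions are defined with $\ge$.

\begin{lemma}\label{L:comparison}
Let $u$ be a subsolution of $(E_\nu)$ with $\|u(t)\|_1$ locally bounded, and let $W$
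be a supersolution. If $u(0)\le W(0)$, then $u(t)\le W(t)$ for all $t$.
\end{lemma}

\begin{proof}
Put $g_v=(u_v-W_v)_+\le u_v$. Since $\psi$ is increasing,
$g_v'\le\rho\sum_wg_w\,p(w,v)+\nu g_v$ almost everywhere. Integrating and summing
over $v$ gives $\|g(t)\|_1\le(\rho+\nu)\int_0^t\|g(s)\|_1\,ds$. By Gronwall's lemma,
$g=0$.
\end{proof}

We next describe the effect of one extra particle. For a fixed set $A\subset V$, put
\[
 F_t(\xi)=\E_\xi N_A(t),\qquad h_{t,w}(\xi)=F_t(\xi+\delta_w)-F_t(\xi).
\]
Let $S$ be a random walk with jump rate $\rho$, started at $w$ under
$\mathbf E_w$. Given $S$, let $\tilde X$ start from $\xi$ and evolve as the spatial
coalescent, except that at time $s$ the merger rates at the vertex $S_s$ are
$\lambda_{b+1,k}$ instead of $\lambda_{b,k}$. Write $\tilde\E^S_\xi$ for the
expectation given $S$.

\begin{lemma}\label{L:add}
Add a marked particle at $w$ to the configuration $\xi$. Then $h_{t,w}(\xi)$ is the
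probability that this particle takes part in no merger during $[0,t]$ and is in $A$
at time $t$. This probability is non-increasing in $\xi$, and
\begin{equation}\label{FK}
 h_{t,w}(\xi)=\mathbf E_w\Big[\indic{S_t\in A}\;
 \tilde\E^S_\xi\exp\Big(-\int_0^t\kappa\big(\tilde X_{S_s}(s)\big)\,ds\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Restricting to the unmarked particles deletes one block if the marked particle is a
singleton, and deletes none otherwise. By consistency, this proves the first claim.
A singleton remains a singleton when some unmarked particles are discarded, which
proves the second.

Suppose that the marked particle has not yet merged and shares its vertex with $b$
others. Then each set of $k$ of the others merges without it at rate
$\lambda_{b+1,k}$, and the mergers that involve it have total rate $\kappa(b)$. Up
to the first merger of the marked particle, the system is therefore the Markov chain
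$(\tilde X,S)$ killed at rate $\kappa(\tilde X_S)$. This gives \eqref{FK}.
\end{proof}

\section{Results for arbitrary spatial $\La$-coalescents}\label{S:general}

\subsection{The expected number of particles}

\begin{proof}[Proof of Theorem~\ref{T:general}(i)]
Let $u_v(t)=\E_\xi X_v(t)$. By Lemma~\ref{L:rates} and Jensen's inequality,
\[
 u_v'=(Lu)_v-\E_\xi\gamma(X_v)\le(Lu)_v-\psi(u_v)+\tfrac12u_v ,
\]
so $u$ is a subsolution of $(E_{1/2})$. Since $\psi(\ell q)\ge\ell\psi(q)$ for
$\ell\ge1$, the function $e^{t/2}U(t)$ is a supersolution. The upper bound follows
from Lemma~\ref{L:comparison}.

For the lower bound, let $\bar U^\xi$ solve $(E_{3/2})$ with initial condition $\xi$.
For a fixed path $S$, the computation above applies to
$\tilde u_v(s)=\tilde\E^S_\xi\tilde X_v(s)$, with $\tilde\gamma$ in place of $\gamma$
when $v=S_s$. It shows that $\tilde u$ is a subsolution of $(E_{3/2})$, and so
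$\tilde u\le\bar U^\xi$. As $\psi'$ is concave and increasing,
\[
 \tilde\E^S_\xi\,\kappa\big(\tilde X_{S_s}(s)\big)\le\tfrac12+\psi'\big(\bar U^\xi_{S_s}(s)\big).
\]
Take $A=\{v\}$ in \eqref{FK} and apply Jensen's inequality to the exponential. We obtain
\begin{equation}\label{hlower}
 h_{t,w}(\xi)\ge e^{-t/2}\,\mathbf E_w\Big[\indic{S_t=v}
 \exp\Big(-\int_0^t\psi'\big(\bar U^\xi_{S_s}(s)\big)\,ds\Big)\Big].
\end{equation}

Now let $H=\bar U^{\xi+\delta_w}-\bar U^\xi$, which is non-negative by
Lemma~\ref{L:comparison}. It satisfies $H(0)=\delta_w$ and
\[
 H_v'=(LH)_v+\tfrac32H_v-k_vH_v,\qquad\text{where}\quad
 k_v=\int_0^1\psi'(\bar U^\xi_v+rH_v)\,dr\ge\psi'(\bar U^\xi_v).
\]
The rates $k_v(s)$ are bounded on $V\times[0,t]$. Thus $e^{-3s/2}H(s)$ is the unique
solution in $\ell^1(V)$ of the forward equation for $S$ killed at these rates, and
\[
 H_v(t)=e^{3t/2}\,\mathbf E_w\Big[\indic{S_t=v}\exp\Big(-\int_0^tk_{S_s}(s)\,ds\Big)\Big].
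\]
Comparing this with \eqref{hlower}, we find
\[
 \E_{\xi+\delta_w}X_v(t)-\E_\xi X_v(t)\ge e^{-2t}\big(\bar U^{\xi+\delta_w}_v(t)-\bar U^\xi_v(t)\big).
\]
This holds for all $\xi$, including $\xi=0$. Building up the initial configuration
one particle at a time gives $u(t)\ge e^{-2t}\bar U^\xi(t)$. Finally,
$\bar U^\xi\ge U$ by Lemma~\ref{L:comparison}.
\end{proof}

\subsection{Concentration of the number of particles}

For Kingman's coalescent, the bound $\Var N(t)\le\E N(t)$ is proved in
\cite[Section~6.3]{ABL} by a correlation inequality. Multiple mergers can make the
variance much larger, and we use a martingale instead.

Fix $\xi$, $t$ and $A$, and let $(\FF_s)$ be the filtration of the blocks and their
positions. For $s\le t$ put
\[
 M_s=\E(N_A(t)\mid\FF_s)=F_{t-s}(X(s)),\qquad
 D_v(s)=F_{t-s}(X(s))-F_{t-s}\big(X(s)-X_v(s)\delta_v\big).
\]
So $D_v(s)$ is the loss in the expected count if $v$ is emptied at time $s$.
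Lemma~\ref{L:add} implies that
\begin{equation}\label{Dbounds}
 0\le D_v(s)\le X_v(s),\qquad \sum_vD_v(s)\le M_s .
\end{equation}
To see the second bound, empty the occupied vertices one after another. The losses
add up to $M_s$, and the loss at $v$ is at least $D_v(s)$ because $h$ is
non-increasing in the configuration.

For the same reason, $F_{t-s}$ is concave in each coordinate. If $k$ of the $b$
particles at $v$ merge at time $s$, we therefore have
\begin{equation}\label{mergerjump}
 0\le M_{s-}-M_s\le\frac{k-1}b\,D_v(s-).
\end{equation}
By the last bound of Lemma~\ref{L:rates}, the sum of the squared jumps of $M$ at
mergers has a compensator that grows at rate at most
\begin{equation}\label{mergerrate}
 \sum_vD_v(s)^2\le\min\Big(M_s^2,\ \sum_vX_v(s)^2\Big).
\end{equation}
The other jumps of $M$ occur when a particle migrates.

\begin{lemma}\label{L:migration}
The expected sum of $(M_s-M_{s-})^2$ over the migration times in $[0,t]$ is at most
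$\E N_A(t)$.
\end{lemma}

\begin{proof}
For each non-empty set $I$ of initial particles, let $M^I_s$ be the conditional
probability, given $\FF_s$, that at time $t$ the set $I$ is a block located in $A$.
If $I$ is a block at $v$ at time $s$, then $M^I_s=h_{t-s,v}(X(s)-\delta_v)$ by
Lemma~\ref{L:add}. Suppose that this block jumps from $v$ to $w$ at time $s$, and let
$\zeta$ be the configuration of the other blocks. Then
\[
 M_s-M_{s-}=h_{t-s,w}(\zeta)-h_{t-s,v}(\zeta)=M^I_s-M^I_{s-}.
\]
Each $M^I$ is a bounded martingale whose final value is an indicator. The expectation
in the lemma is therefore at most
\[
 \sum_I\E\sum_{s\le t}(M^I_s-M^I_{s-})^2\le\sum_I\E\big[(M^I_t)^2\big]
 =\sum_I\E M^I_t=\E N_A(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:variance}
With $\mu=\E N_A(t)$, we have
\begin{align}
 \E N_A(t)^2&\le e^t(\mu^2+\mu),\label{second}\\
 \Var N_A(t)&\le\mu+\int_0^t\min\Big(\E N_A(t)^2,\ \sum_v\E X_v(s)^2\Big)\,ds.\label{variance}
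\end{align}
\end{lemma}

\begin{proof}
The martingale $M$ is bounded and has finite variation, so $\Var M_s$ is the expected
sum of its squared jumps up to time $s$. By \eqref{mergerrate} and
Lemma~\ref{L:migration},
\[
 \E M_s^2\le\mu^2+\mu+\int_0^s\min\Big(\E M_r^2,\ \sum_v\E X_v(r)^2\Big)\,dr .
\]
Gronwall's lemma gives \eqref{second}. Since $\E M_r^2\le\E M_t^2$, we also get
\eqref{variance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}(ii)]
Take $A=V$ and $\mu=\E N(t)$. By part (i) and Markov's inequality, it suffices to show
that $\P(N(t)<\eps\mu)\to0$ as $\eps\to0$, at a rate depending only on $\La$ and $t$.
Let $\eps<1/8$. Since $N(t)\ge1$, we may assume that $\eps\mu>1$. Define
\[
 \tau=t\wedge\inf\{s:M_s\le\eps^{1/3}\mu\},\qquad J_s=\frac{M_s-M_{s-}}{M_{s-}},\qquad
 Q=\sum_{s\le\tau}J_s^2,\qquad Z=\int_{(0,\tau]}\frac{dM_s}{M_{s-}}.
\]
By \eqref{mergerrate} and Lemma~\ref{L:migration},
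\[
 \E Z^2=\E Q\le t+\frac{\mu}{\eps^{2/3}\mu^2}\le t+1 .
\]

Fix $\eta\in(0,1/16)$, and call a jump at time $s\le\tau$ \emph{heavy} if
$J_s<-1+\eta$. A migration changes $M$ by at most $1$, so it has
$|J_s|\le\eps^{2/3}$ and is not heavy. By \eqref{Dbounds} and \eqref{mergerjump}, a
heavy merger must take place at a vertex with $D_v(s-)>M_{s-}/2$, and there is at most
one such vertex. It must also satisfy $k-1>(1-\eta)b$. This forces $b>1/\eta$,
$b-k<\eta b$ and $\binom bk\le4\binom{b-2}{k-2}$. Heavy jumps therefore occur at rate
at most
\[
 \sup_{b>1/\eta}\ 4\int\P\big(\Bin(b-2,1-x)<\eta b\big)\,\La(dx).
\]
If $1-x\ge4\sqrt\eta$, the binomial variable has mean at least
$2\sqrt\eta\,b\ge\max(2\eta b,2/\sqrt\eta)$. Chebyshev's inequality then bounds the
integrand by $2\sqrt\eta$. So the rate is at most
\[
 \omega(\eta)=8\sqrt\eta+4\La\big((1-4\sqrt\eta,1]\big),
\]
which tends to $0$ with $\eta$ because $\La(\{1\})=0$.

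We have $J-\log(1+J)\le J^2/(1+J)$ for $J>-1$. If there is no heavy jump, the chain
rule thus gives
\[
 \log(M_\tau/\mu)=Z+\sum_{s\le\tau}\big(\log(1+J_s)-J_s\big)\ge-|Z|-Q/\eta .
\]
On the event $\{N(t)<\eps\mu\}$, the left side is at most $\frac13\log\eps$. By
Markov's inequality,
\[
 \P(N(t)<\eps\mu)\le t\,\omega(\eta)+\frac{3\big(\sqrt{t+1}+(t+1)/\eta\big)}{\log(1/\eps)} .
\]
It remains to choose first $\eta$ and then $\eps$ small.
\end{proof}

\subsection{The Bolthausen--Sznitman coalescent}

\begin{proof}[Proof of Corollary~\ref{C:BS}]
By Theorem~\ref{T:general}, it suffices to show that
$\sum_vU^n_v(t)\asymp n^{e^{-t}}$. Here $\psi'(q)=\int_0^q(1-e^{-r})r^{-1}dr$, so
there is $C_0$ such that $|\Phi(q)-\log(1+q)|\le C_0$ for all $q>0$. The function
$g=\log(1+U^n_o)$ satisfies $g'\ge-g-C_0$. Hence $g(t)\ge e^{-t}\log n-C_0$, which
gives the lower bound.

For the upper bound, put $\ell=e^t\log(2\Delta)$, $C_1=\rho\Delta e^\ell+C_0$ and
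\[
 W_v(s)=\exp\big(e^{-s}(\log n-\ell|v|)+C_1s\big).
\]
The values of $W$ at neighbouring vertices have ratio at most $e^\ell$, and
\[
 W_v'/W_v\ge C_1-\log W_v\ge\rho\Delta e^\ell-\Phi(W_v).
\]
So $W$ is a supersolution of $(E_0)$, with $W_o(0)=n$. By Lemma~\ref{L:comparison},
\[
 \sum_vU^n_v(t)\le e^{C_1t}n^{e^{-t}}\sum_{k\ge0}\Delta^k(2\Delta)^{-k}=2e^{C_1t}n^{e^{-t}}.\qedhere
\]
\end{proof}

\section{The deterministic cascade}\label{S:front}

From now on we assume \eqref{cdi}, and that the degrees are at most $\Delta$. We show
that the region filled by $U^n$ lies between two balls, whose radii are found by
iterating constant multiples of $f$.

\subsection{Iterating multiples of $f$}

For $\beta>0$, call $K\ge1$ \emph{admissible} if $\beta f(K)<K$. All large $K$ are
admissible. For such $K$ let
\[
 R_{\beta,K}(n)=\min\{k\ge0:(\beta f)^{\circ k}(n)\le K\}.
\]
Thus $f^*=R_{1,1}$. By concavity, $\beta f(q)/q\le\beta f(K)/K<1$ for $q\ge K$. It
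follows that $R_{\beta,K}(n)$ is finite, and that replacing $K$ by another admissible
value changes it by $O(1)$. Also $R_{\beta,K}(n)\to\infty$, since $f$ is unbounded.

\begin{lemma}\label{L:iterate}
For every $\beta>0$ and admissible $K$, we have $R_{\beta,K}(n)\sim f^*(n)$. Under
\eqref{scaling}, $R_{\beta,K}(n)=f^*(n)+O(1)$.
\end{lemma}

\begin{proof}
It is enough to compare the radii for $g=\beta f$ and $\bar g=b\beta f$, where $b\ge1$,
and we may take $K$ as large as we wish. Clearly $R_{\beta,K}\le R_{b\beta,K}$.

Fix $i\ge1$, and choose $K$ with $b^{i+1}g(K)<K$. Since $g(\ell q)\le\ell g(q)$ for
$\ell\ge1$, we have
\[
 \bar g^{\circ(i+1)}(q)\le b^{i+1}g\big(g^{\circ i}(q)\big)\le\max\big(K,g^{\circ i}(q)\big).
\]
By induction, $\bar g^{\circ(i+1)j}(n)\le\max(K,g^{\circ ij}(n))$ for all $j$. Hence
$R_{b\beta,K}\le(i+1)\lceil R_{\beta,K}/i\rceil$. As $i$ is arbitrary, the first claim
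follows.

Under \eqref{scaling}, we have $\Phi(\ell r)\ge c\,\ell^\eta\Phi(r)$ for $\ell,r\ge1$. This
gives first $f(\ell)\le C\ell^{1-\eta}$, and then, for $\ell,q\ge1$,
\[
 f(\ell q)=f(\ell)+\rho\ell\int_1^q\frac{dr}{\Phi(\ell r)}\le C\ell^{1-\eta}f(q).
\]
We can therefore fix $\ell$ so large that $\bar g(\ell q)\le\ell g(q)$ for all $q\ge1$. By
induction, $\bar g^{\circ k}(n)\le\ell g^{\circ k}(n)$ for $k\le R_{\beta,K}(n)$. Thus
$R_{b\beta,\ell K}\le R_{\beta,K}$, which proves the second claim.
\end{proof}

\subsection{Lower bound estimates}

Let $z_q$ solve $z'=-\Psi(z)$ with $z_q(0)=q$. Since $U_v'\ge-\Psi(U_v)$, we have
\begin{equation}\label{persist}
 U_v(s_0)\ge q\quad\Longrightarrow\quad U_v(s_0+s)\ge z_q(s)\ \text{ for all }s\ge0 .
\end{equation}
Put $R^-=R_{1/(5\Delta),1}(n)$.

\begin{lemma}\label{L:lower}
For all $s>0$ and $q\ge1$ there is $j=j(s,q,\La,\rho,\Delta)$ such that
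$U^n_v(s)\ge z_q(s)$ whenever $|v|\le R^--j$.
\end{lemma}

\begin{proof}
We start with one step of the cascade. Suppose that $U_w(s_0)\ge b>0$, and let $v$ be a
neighbour of $w$. Put $b'=f(b)/(5\Delta)$ and $\tau=1/\Phi(b')$. We claim that
$U_v\ge b'$ at some time in $[s_0,s_0+\tau]$.

Let $I=\rho\int_0^\tau z_b(r)\,dr=f(b)-f(z_b(\tau))$. Since $f$ is concave and $z_b$ is
decreasing,
\[
 f(z_b(\tau))\le f(b')+f'(b')z_b(\tau)\le b'+\rho\tau z_b(\tau)\le b'+I .
\]
Hence $I\ge(f(b)-b')/2\ge2\Delta b'$. If $U_v<b'$ throughout $[s_0,s_0+\tau]$, then
\eqref{ode} and \eqref{persist} give
\[
 U_v(s_0+\tau)\ge I/\Delta-\tau\Psi(b')\ge b'.
\]
This is a contradiction, and the claim follows.

Now let $b_0=n$ and $b_{k+1}=f(b_k)/(5\Delta)$, and apply the claim along a geodesic from
$o$. If $|v|=k$, then $U^n_v(s_v)\ge b_k$ at some time
\[
 s_v\le\sum_{i=1}^k\frac1{\Phi(b_i)}\le2\sum_{i=1}^k\int_{b_i/2}^{b_i}\frac{dr}{\Psi(r)}
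 \le2\int_{b_k/2}^\infty\frac{dr}{\Psi(r)} .
\]
The last step uses $b_{i+1}\le b_i/5$. By \eqref{cdi}, we can choose $K'\ge q$ such that the
right side is at most $s$ whenever $b_k\ge K'$. For $k<R_{1/(5\Delta),K'}(n)$, it follows from
\eqref{persist} that $U^n_v(s)\ge z_q(s-s_v)\ge z_q(s)$. This proves the lemma, because
$R_{1/(5\Delta),K'}(n)=R^--O(1)$.
\end{proof}

\subsection{Upper bound estimates}

Let $a>0$ be such that
\begin{equation}\label{adef}
 \sum_{w:\,|w|<|v|}p(w,v)\le a\qquad\text{for all }v\in V.
\end{equation}
We take $a=\Delta$, except in the proof of Proposition~\ref{P:example}. Fix $K\ge1$ with
$\Phi(K)\ge4\rho\Delta$ and $16af(K)<K$, and put $R^+=R_{16a,K}(n)$. By \eqref{cdi}, the
equation
\[
 y'=-\Psi(y)/8,\qquad y(0+)=\infty,
\]
defines a decreasing bijection $y$ of $(0,\infty)$. Let $Y(s)=K+y(s)$.

\begin{lemma}\label{L:upper}
For every finite initial configuration, $U_v(s)\le Y(s)$ for all $v$ and all $s>0$.
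Moreover, for $n>K$,
\begin{equation}\label{outside}
 \sum_{|v|>R^+}U^n_v(t)\le2K\rho t\,\Vol\{v:|v|=R^+\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q_0\ge q_1\ge\dots\ge K$ be any sequence such that
\begin{equation}\label{qcond}
 16a\big(f(q_{k-1})-f(q_k)\big)\le q_k\qquad\text{for all }k\ge1,
\end{equation}
and set $q_{-1}=q_0$. Define $\sigma_k$ by $y(\sigma_k)=q_k$, and put
\[
 y_k(s)=y(s+\sigma_k),\qquad I_k(s)=\rho a\int_{\sigma_{k-1}}^{\sigma_k}y(s+r)\,dr .
\]
We will show that
\[
 W_v(s)=K+y_{|v|}(s)-I_{|v|}(s)
\]
is a supersolution of $(E_0)$.

A change of variables and \eqref{qcond} give $I_k(0)=8a(f(q_{k-1})-f(q_k))\le y_k(0)/2$. The
derivative $(\log y)'=-\Phi(y)/8$ is increasing in time. So for $r\le\sigma_k$, the ratio
$y(s+r)/y(s+\sigma_k)$ is non-increasing in $s$. It follows that $I_k(s)\le y_k(s)/2$ for all
$s\ge0$. With $k=|v|$, we obtain
\begin{equation}\label{Wbounds}
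 K+y_k/2\le W_v\le K+y_k .
\end{equation}
Since $y_{k+1}\le y_k\le y_{k-1}$, the upper bound in \eqref{Wbounds} and \eqref{adef} give
\[
 \rho\sum_wW_w\,p(w,v)\le\rho\Delta(K+y_k)+\rho a(y_{k-1}-y_k).
\]
The lower bound in \eqref{Wbounds} gives $\Psi(W_v)\ge\Psi(y_k)/4$, by \eqref{doubling}. It
also gives $\Psi(W_v)\ge\Phi(K)(K+y_k)/2\ge2\rho\Delta(K+y_k)$. Averaging these two
inequalities, we find
\[
 \Psi(W_v)\ge\tfrac18\Psi(y_k)+\rho\Delta(K+y_k).
\]
Therefore
\[
 \rho\sum_wW_w\,p(w,v)-\Psi(W_v)\le-\tfrac18\Psi(y_k)+\rho a(y_{k-1}-y_k)=W_v' ,
\]
and $W$ is a supersolution.

For the first claim of the lemma, take all the $q_k$ equal to $\max(K,\max_v\xi_v)$. By
Lemma~\ref{L:comparison}, $U_v(s)\le K+y(s+\sigma_0)\le Y(s)$.

For the second, take $q_0=n$ and $q_k=\max(K,16af(q_{k-1}))$. This sequence is
non-increasing, satisfies \eqref{qcond}, and equals $K$ for $k\ge R^+$. Since $W_o(0)=K+n$,
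we have $U^n\le W$. In particular, $U^n_v(s)\le2K$ for all $s$ when $|v|=R^+$. Summing
\eqref{ode} over $|v|>R^+$ gives
\[
 \frac d{ds}\sum_{|v|>R^+}U^n_v(s)\le\rho\sum_{|w|=R^+}U^n_w(s),
\]
and \eqref{outside} follows by integration.
\end{proof}

\section{Finite time behaviour of coalescents that come down from infinity}\label{S:finite}

\subsection{Order of magnitude and law of large numbers}

\begin{proof}[Proof of Theorem~\ref{T:cdi}(i)]
By Lemma~\ref{L:lower} with $q=1$ and by Lemma~\ref{L:upper}, for large $n$,
\[
 z_1(t)\Vol B(o,R^--j)\le\sum_vU^n_v(t)\le\big(Y(t)+2K\rho t\big)\Vol B(o,R^+).
\]
Since $\Vol B(o,r+1)\le(\Delta+1)\Vol B(o,r)$, a bounded change of radius affects only the
constants. So \eqref{mean} gives
\begin{equation}\label{sandwich}
 c\Vol B(o,R^-)\le\E N^n(t)\le C\Vol B(o,R^+).
\end{equation}
Let $r_n$ be the larger of $|R^--f^*(n)|$ and $|R^+-f^*(n)|$. By Lemma~\ref{L:iterate},
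$r_n=o(f^*(n))$. Under \eqref{scaling} this sequence is bounded, and can be absorbed into
$c$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cdi}(ii)]
Let $\mu_n=\E N^n(t)\ge1$. By part (i), $\mu_n\to\infty$. For $0<s\le t$, \eqref{persist} and
Lemma~\ref{L:upper} give
\[
 U^n_v(t)\ge e^{-\Phi(1)t}\min(U^n_v(s),1)\ge e^{-\Phi(1)t}\,U^n_v(s)/Y(s).
\]
Apply \eqref{second} to single vertices at time $s$, and use \eqref{mean}. This yields
\[
 \sum_v\E X^n_v(s)^2\le CY(s)\sum_vU^n_v(s)\le CY(s)^2\mu_n ,
\]
with $C$ independent of $s\le t$ and of $n$. By \eqref{second}, we also have
$\E N^n_A(t)^2\le2e^t\mu_n^2$ for every $A$. Substituting in \eqref{variance}, we obtain
\begin{equation}\label{relvar}
 \sup_{A\subset V}\frac{\Var N^n_A(t)}{\mu_n^2}
 \le\frac1{\mu_n}+C\int_0^t\min\Big(1,\frac{Y(s)^2}{\mu_n}\Big)\,ds .
\end{equation}
The right side tends to $0$ by dominated convergence. This proves convergence in $L^2$.

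Now assume \eqref{logcond}. Fix $\eps>0$, and let $n_i$ be the first $n$ with
$\mu_n\ge(1+\eps)^i$. Since $0\le\mu_{n+1}-\mu_n\le1$, we have $\mu_{n_i}\sim(1+\eps)^i$. The
sum over $i$ of the right side of \eqref{relvar} at $n=n_i$ is at most
\[
 C_\eps\Big(1+\int_0^t\log Y(s)\,ds\Big)
 =C_\eps\Big(1+8\int_{y(t)}^\infty\frac{\log(K+q)}{\Psi(q)}\,dq\Big)<\infty .
\]
Hence $N^{n_i}(t)/\mu_{n_i}\to1$ almost surely. Both $N^n(t)$ and $\mu_n$ are non-decreasing in
$n$, so almost surely all limit points of $N^n(t)/\mu_n$ lie in $[(1+\eps)^{-1},1+\eps]$. Let
$\eps\to0$ along a sequence.
\end{proof}

\subsection{The limit on $\Z^d$}

\begin{proof}[Proof of Theorem~\ref{T:cdi}(iii)]
Starting from a single particle shows that $\theta(t)>0$. By \eqref{mean} and
Lemma~\ref{L:upper}, $\theta(t)\le e^{t/2}Y(t)$. Since $\mu_n\asymp m^d$, and in view of
\eqref{relvar}, it suffices to prove that
\begin{equation}\label{profile}
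 \sum_v\big|\E X^n_v(t)-\theta(t)\indic{|v|\le m}\big|=o(m^d).
\end{equation}
By translation invariance, $\E X^n_v(t)\le\theta(t)$ for all $v$. By \eqref{mean} and
\eqref{outside}, the expected number of particles outside $B(o,R^+)$ is $O(m^{d-1})$. As
$R^\pm\sim m$, it remains to bound $\E X^n_v(t)$ from below for $v$ well inside $B(o,R^-)$.

Fix $0<\eps<\min(1,\theta(t))$. Let $\xi_\ell$ be the configuration with $\ell$ particles at each
vertex of $B(o,\ell)$. By \eqref{theta} and monotonicity, we can fix $\ell$ with
$\E_{\xi_\ell}X_o(t)>\theta(t)-\eps$. This expectation is continuous in $t$. We may therefore
choose a large $q\ge4\ell$, and then a small $s\in(0,t)$, such that
\[
 \E_{\xi_\ell}X_o(t-s)>\theta(t)-\eps,\qquad e^{-2s}z_q(s)\ge\frac q2,\qquad
 4(e^s-1)+\frac{8e^s}q\le\frac\eps{\Vol B(o,\ell)} .
\]
Let $j$ be given by Lemma~\ref{L:lower} for these $s$ and $q$. If $|w|\le R^--j$, then
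\eqref{mean} shows that $u=\E X^n_w(s)\ge q/2\ge2\ell$. By \eqref{second} and Chebyshev's
inequality,
\[
 \P(X^n_w(s)<\ell)\le\frac{4\Var X^n_w(s)}{u^2}\le4(e^s-1)+\frac{4e^s}u\le\frac\eps{\Vol B(o,\ell)} .
\]
Now let $|v|\le R^--j-\ell$. With probability at least $1-\eps$, every vertex of $B(v,\ell)$ holds
at least $\ell$ particles at time $s$. The Markov property and monotonicity give
\[
 \E X^n_v(t)\ge(1-\eps)(\theta(t)-\eps).
\]
Since $j$ and $\ell$ do not depend on $n$, and $\eps$ is arbitrary, this proves \eqref{profile}.
The last assertion follows from $\Vol B(o,m)\sim(2m)^d/d!$.
\end{proof}

\subsection{Kingman's coalescent and the Beta-coalescents}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For Kingman's coalescent, $\psi(q)=q^2/2$ and $f(q)=2\rho\log(1+q/(2\rho))$. For the
Beta-coalescent, $\La$ has a density asymptotic to a multiple of $x^{1-\alpha}$ at $0$. The
substitution $x\mapsto x/q$ then gives $\psi(q)\sim cq^\alpha$, and so $f(q)\sim c'q^{2-\alpha}$.
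In both cases \eqref{cdi}, \eqref{scaling} and \eqref{logcond} hold. By Theorem~\ref{T:cdi}, we
only need to check that $f^*(n)=m_n+O(1)$.

Let $g(q)=\log q$ in the first case, and $g(q)=q^{2-\alpha}$ in the second. We can fix a large
$\ell$, and then a large $q_0>\ell$, such that
\[
 f(\ell q)\le\ell g(q)\quad\text{and}\quad f(q/\ell)\ge g(q)/\ell\qquad\text{for all }q\ge q_0 .
\]
For $n\ge q_0$, let $k$ be the first integer with $g^{\circ k}(n)<q_0$. Then $k=m_n+O(1)$. By
induction,
\[
 g^{\circ i}(n)/\ell\le f^{\circ i}(n)\le\ell g^{\circ i}(n)\qquad\text{for all }i\le k .
\]
Thus $f^{\circ(k-1)}(n)>1$ and $f^{\circ k}(n)\le\ell q_0$, so that $f^*(n)=k+O(1)$.
\end{proof}

\subsection{An example where the radius depends on the graph}

\begin{proof}[Proof of Proposition~\ref{P:example}]
Here $\psi'(q)=\int_0^1(1-e^{-qx})x^{-1}\log(1/x)\,dx\sim\frac12\log^2q$. Hence
$\Phi(q)\sim\frac12\log^2q$, condition \eqref{cdi} holds, and $f(q)\sim2\rho q/\log^2q$. In the
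variable $u=\log q$, one application of $\beta f$ decreases $u$ by $H_\beta(u)+o(1)$, where
\[
 H_\beta(u)=2\log u-\log(2\rho\beta).
\]
The function $H_\beta$ varies by $o(1)$ over such a step. Fix $\eps>0$ and a large $u_0$. For
large $u$, a step therefore decreases $\int_{u_0}^u(H_\beta+\eps)^{-1}$ by at most $1$, and
decreases $\int_{u_0}^u(H_\beta-\eps)^{-1}$ by at least $1$. It follows that
\[
 \int_{u_0}^{\log n}\frac{du}{H_\beta(u)+\eps}-O(1)\le R_{\beta,K}(n)
 \le\int_{u_0}^{\log n}\frac{du}{H_\beta(u)-\eps}+O(1).
\]
This gives $f^*(n)\sim\log n/(2\log\log n)$. Taking $\eps=\frac14\log\frac{16}{15}$, it also
gives, for large $n$,
\begin{equation}\label{gap}
 R_{1/15,1}(n)-R_{1/16,1}(n)\ge\frac{c\log n}{(\log\log n)^2}.
\end{equation}

Suppose that a sequence $(m_n)$ as in the statement exists. On both trees, the volume of a ball
at least doubles when the radius increases by one. On the $3$-regular tree, the lower bound in
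\eqref{sandwich} thus forces $m_n\ge R_{1/15,1}(n)-O(1)$. On the $256$-regular tree,
\eqref{adef} holds with $a=1/256$. With this choice, the upper bound in \eqref{sandwich} forces
$m_n\le R_{1/16,1}(n)+O(1)$. Together these contradict \eqref{gap}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABL} O.~Angel, N.~Berestycki and V.~Limic.
Global divergence of spatial coalescents.
\emph{Probab. Theory Related Fields} 152 (2012), 625--679.
Numbering refers to arXiv:0909.4859.

\bibitem{BMS} C.~Barnes, L.~Mytnik and Z.~Sun.
On the coming down from infinity of coalescing Brownian motions.
\emph{Ann. Probab.} 52 (2024). arXiv:2211.15298.

\bibitem{BBL} J.~Berestycki, N.~Berestycki and V.~Limic.
The $\Lambda$-coalescent speed of coming down from infinity.
\emph{Ann. Probab.} 38 (2010), 207--233.

\bibitem{BLG} J.~Bertoin and J.-F.~Le Gall.
Stochastic flows associated to coalescent processes III: limit theorems.
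\emph{Illinois J. Math.} 50 (2006), 147--181.

\bibitem{JKR} S.~G.~G.~Johnston, A.~E.~Kyprianou and T.~Rogers.
Multitype $\Lambda$-coalescents. arXiv:2103.14638.

\bibitem{LS} V.~Limic and A.~Sturm.
The spatial $\Lambda$-coalescent.
\emph{Electron. J. Probab.} 11 (2006), 363--393.

\bibitem{pit} J.~Pitman.
Coalescents with multiple collisions.
\emph{Ann. Probab.} 27 (1999), 1870--1902.

\bibitem{sag} S.~Sagitov.
The general coalescent with asynchronous mergers of ancestral lines.
\emph{J. Appl. Probab.} 36 (1999), 1116--1125.

\bibitem{sch} J.~Schweinsberg.
A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity.
\emph{Electron. Comm. Probab.} 5 (2000), 1--11.

\end{thebibliography}

\end{document}
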